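\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\GEM}{\mathrm{GEM}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Gap}{\mathrm{Gap}}
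\newcommand{\PC}{\mathrm{PC}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lo}{\mathrm{low}}
\newcommand{\hi}{\mathrm{high}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\restriction}
\newcommand{\LL}{\langle}
\newcommand{\RR}{\rangle}

\title[Twins for unstable theories]{Twins for every unstable theory\\ and every non-trivial forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two models are $\bbP$-twins if they are not isomorphic but become isomorphic after forcing with $\bbP$. Shelah proved that a theory with the independence property has $\bbP$-twins whenever $\bbP$ is non-trivial and adds no new $\omega$-sequence. We remove the restriction on $\bbP$ and weaken independence to instability: in ZFC, every unstable complete first-order theory has arbitrarily large families of pairwise $\bbP$-twins, for every non-trivial forcing $\bbP$. The case of random forcing is a conjecture of Farah.

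For independent $T$ the twins can be found in any class $\PC(T_1,T)$. For dependent unstable $T$ we construct an Ehrenfeucht--Mostowski blueprint whose models remember their index order, for a large class of orders.
\end{abstract}

\maketitle

\centerline{\textbf{Annotated Content}}

\medskip\noindent\textbf{\S0\quad Introduction}

\smallskip\noindent\textbf{\S1\quad GEM models and quoted facts}

\smallskip\noindent\textbf{\S2\quad Toward twins: the index models}

For a given $\bbP$ we construct ordered graphs, in \S2(A), and linear orders, in \S2(B), which $\bbP$ makes isomorphic.

\smallskip\noindent\textbf{\S3\quad Existence for independent $T$}

An isomorphism between GEM models over two of the graphs would select coherent finite subsets of the maximal antichains of $\bbP$. This is impossible.

\smallskip\noindent\textbf{\S4\quad Existence for dependent unstable $T$}

In \S4(A) we show that disjoint long intervals are always met by one indiscernible sequence. In \S4(B) we fill some cuts while keeping others empty. In \S4(C) we recover the index order from the empty cuts.

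\setcounter{section}{-1}
\section{Introduction}

We ask which theories have non-isomorphic models that a forcing notion, given in advance, makes isomorphic.

\begin{definition}\label{x1}
1) A forcing notion $\bbP$ is \emph{non-trivial} when every condition has two incompatible extensions.

\noindent 2) Models $M,N$ are \emph{$\bbP$-twins} when $M\not\cong N$ and $\Vdash_\bbP$ ``$M\cong N$''.
\end{definition}

If $\bbP$ is not non-trivial, then some condition forces that nothing is added, and there are no $\bbP$-twins.

\subsection*{\S0(A) Earlier work}

Baldwin, Laskowski and Shelah \cite{BLS} showed that every countable non-classifiable theory has twins for \emph{some} ccc forcing. Laskowski and Shelah \cite{LS} continued this for superstable theories. They also observed that $\mathbb R$ and $\mathbb R\setminus\{0\}$, as linear orders, become isomorphic whenever a real is added.

The problem for a \emph{prescribed} forcing is the subject of Shelah's \cite{Sh1261}, which records the following as open.

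\smallskip\noindent\textbf{Farah's conjecture} (\cite[0.8]{Sh1261}). Every countable unstable theory has twins for random real forcing.

\smallskip
As reported there, Farah had settled the case of linear orders. The main theorem of \cite{Sh1261} (0.12 and 3.6 there) assumes that $T$ has the independence property and that the non-trivial forcing $\bbP$ adds no new $\omega$-sequence of ordinals. It gives $\bbP$-twins in $\PC(T_1,T)$ for each $T_1\supseteq T$, and these twins are moreover ``far'' from each other. The paper ends by asking whether the assumption on $\omega$-sequences can be eliminated. It also announces a second part, on unstable theories for forcings such as $({}^{\theta>}2,\lhd)$ with $\theta=\theta^{<\theta}>\aleph_0$, and on ccc forcings for some of those theories. We have not seen that part.

\subsection*{\S0(B) The results}

\begin{theorem}\label{main}
Let $T$ be a complete unstable first-order theory, of any cardinality, and let $\bbP$ be a non-trivial forcing notion.

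\noindent $1)$ For every cardinal $\chi$ there are $\chi$ models of $T$, any two of which are $\bbP$-twins.

\noindent $2)$ Assume that $T$ has the independence property, $T_1\supseteq T$ is consistent, and $\mu\ge 2^{|\bbP|}+|T_1|$ is regular. Then there are $2^\mu$ models of $T_1$ of cardinality $\mu^+$ which $\bbP$ forces to be pairwise isomorphic, and whose $\tau_T$-reducts are pairwise non-isomorphic.

\noindent $3)$ Assume that $T$ is dependent, $\kappa=(2^{|\bbP|}+|T|)^+$, and $\lambda=\lambda^{\kappa^+}$ is infinite. Then there are $2^\lambda$ models of $T$ of cardinality $\lambda$, any two of which are $\bbP$-twins.
\end{theorem}

Part (1) follows from parts (2) and (3), which are proved in \ref{c9} and \ref{d14}.

\begin{conclusion}
An unstable theory has $\bbP$-twins if and only if $\bbP$ is non-trivial. In particular, Farah's conjecture is true.
\end{conclusion}

We make no claim that our twins are far from each other in the sense of \cite{Sh1261}. In the dependent case we obtain models of $T$, and not members of a prescribed class $\PC(T_1,T)$.

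\begin{discussion}
1) For independent $T$ we keep two ideas of \cite{Sh1261}: the index model is an ordered graph whose edges come from a strong colouring, and the generic filter provides an automorphism of it. The proof of non-isomorphism is different. In \cite{Sh1261} one obtains finite subsets of the dense sets which are pairwise compatible in a weak sense. For random forcing this alone is no contradiction, since each maximal antichain has a finite subset of measure $>1/2$. We use that an isomorphism is \emph{onto} to obtain a stronger coherence, which fails in every non-trivial forcing (\ref{b2}).

\smallskip\noindent 2) For dependent $T$ we start from Simon's $\bigvee$-definable linear quasi-order \cite{Si21}. The difficulty is that Skolem functions, and definable functions of $T$ itself, reproduce the cuts of the skeleton elsewhere in the model. We single out a class of \emph{long} cuts, show that no long cut can force another one to be filled, and then fill all the unwanted ones.

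Several ingredients have precedents. Maximal families of mutually indiscernible sequences cut by one element, as in \ref{d3}, are used in \cite{Si21}, and come from the theory of dp-rank, see \cite{KOU}. The counting in \ref{d9} adapts Shelah's argument for the existence of non-splitting extensions in dependent theories \cite[III, \S7]{Shc}. Models of dependent theories which keep given cuts empty are constructed in \cite{Sh715} and \cite{KSS}. The orders of \S2(B) generalize the example from \cite{LS} mentioned above.
\end{discussion}

\subsection*{\S0(C) Preliminaries}

Throughout, $\bbP$ is a non-trivial forcing notion, hence infinite, and $\bfG$ denotes a generic filter. $T$ is complete, and $|T|=|\tau_T|+\aleph_0$. \emph{Dependent} means without the independence property. Naming definable relations changes no isomorphism, in $\bfV$ or in $\bfV[\bfG]$, so we assume that $T$ eliminates quantifiers. We work in a monster model $\gC$, and we do not distinguish elements from finite tuples, or terms from finite tuples of terms. For subsets $u,v$ of a linear order, $u<v$ means that every member of $u$ is below every member of $v$. If $u$ is a finite set of ordinals, $u(\ell)$ is its $\ell$-th element.

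\section{GEM models and quoted facts}

Our index models are linear orders and linearly ordered graphs. A \emph{blueprint} $\Phi$ assigns to each index model $I$ a $\tau_\Phi$-structure $\GEM(I,\Phi)$, generated by a skeleton $\LL a_s:s\in I\RR$ of distinct tuples. The quantifier-free type of $(a_{s_0},\dots,a_{s_{n-1}})$ depends only on the quantifier-free type of $(s_0,\dots,s_{n-1})$. We write $\GEM_T(I,\Phi)$ for the $\tau_T$-reduct. For a term $\sigma$ and a finite $X\subseteq I$, we write $\sigma(X)$ for the value of $\sigma$ at $\LL a_s:s\in X\RR$, listed in increasing order.

The construction is absolute. So if $\Vdash_\bbP$ ``$I\cong J$'', then $\Vdash_\bbP$ ``$\GEM(I,\Phi)\cong\GEM(J,\Phi)$''.

The next fact is the standard consequence of the Ramsey theorem for ordered graphs \cite{AH,NR}; see \cite{Sc} and \cite{Sh1261}.

\begin{fact}\label{a1}
Let $T$ be independent and $T_1\supseteq T$ consistent. There are a $\tau_T$-formula $\varphi(x,y)$ and a blueprint $\Phi$ for ordered graphs, with $\tau_{T_1}\subseteq\tau_\Phi$ and $|\tau_\Phi|\le|T_1|$, such that every $\GEM(I,\Phi)$ is a model of $T_1$, and for $s\ne t$ in $I$ it satisfies $\varphi(a_s,a_t)$ iff $s,t$ are adjacent.
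\end{fact}

\begin{fact}[Shelah {\cite[Theorem 1.1]{Sh280}}]\label{a2}
Let $\mu\ge2^{\aleph_0}$ be regular and $\lambda=\mu^+$. There is $\bfc_0:[\lambda]^2\to2$ with the following property. If $\LL w_\beta:\beta<\lambda\RR$ are pairwise disjoint $n$-element subsets of $\lambda$ and $h:n\times n\to2$, then for some $\beta<\beta'$ we have $w_\beta<w_{\beta'}$ and $\bfc_0(w_\beta(k),w_{\beta'}(l))=h(k,l)$ for all $k,l<n$.
\end{fact}

\begin{fact}[Morley \cite{Mo}]\label{a3}
Let $M$ be a structure with a vocabulary of cardinality $\le\chi$, and let $\LL a_t:t<\beth_{(2^\chi)^+}\RR$ be tuples from $M$ of a fixed finite length. In some model of $\mathrm{Th}(M)$ there is an infinite indiscernible sequence, each increasing finite subsequence of which has the type of some increasing subsequence of $\LL a_t\RR_t$.
\end{fact}

\begin{fact}[Simon \cite{Si21}]\label{a4}
Let $T$ be dependent and unstable. Over some set of at most $|T|$ parameters there are a type-definable set $D$ and a relatively $\bigvee$-definable linear quasi-order $\le$ on $D$ with an infinite strictly increasing chain.
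\end{fact}

Simon obtains a finite set of parameters, but the weak form above is all we use.

\begin{fact}[see \cite{Si15}]\label{a5}
Let $T$ be dependent and $\theta(x,y)$ a formula.
\begin{enumerate}[(a)]
\item There is a finite bound on the number of times the truth value of $\theta(a,b_i)$ can alternate along an indiscernible sequence $\LL b_i\RR_i$.
\item The number of $\theta$-types over $n$ parameters is bounded by a polynomial in $n$.
\end{enumerate}
\end{fact}

\section{Toward twins: the index models}

\subsection*{\S2(A) Ordered graphs}

\begin{convention}\label{b1}
$\bbB$ is the Boolean completion of $\bbP$, so it is atomless. $\Par$ is the set of partitions of unity of $\bbB$ into non-zero elements. We write $A\sqsubseteq A'$ when $A'$ refines $A$. This order is directed, and $|\Par|\le2^{|\bbP|}$. In this subsection $\mu\ge2^{|\bbP|}$ is regular and $\lambda=\mu^+$.
\end{convention}

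\begin{claim}\label{b2}
There is no sequence $\LL F_A:A\in\Par\RR$ such that each $F_A$ is a non-empty finite subset of $A$ and, whenever $A\sqsubseteq A'$, every member of $F_A$ is above some member of $F_{A'}$.
\end{claim}

\begin{proof}
Given such a sequence, we choose a strictly decreasing continuous sequence $\LL b_\alpha:\alpha\in\mathrm{Ord}\RR$ of non-zero elements of $\bbB$, which is absurd. We demand that $b_0=1$ and $b_\alpha\in F_{A_\alpha}$, where
$$A_\alpha=\{b_\beta-b_{\beta+1}:\beta<\alpha\}\cup\{b_\alpha\}.$$

At a successor step, split $b_\alpha$ into two non-zero parts. This gives a refinement $A_{\alpha+1}$ of $A_\alpha$. One of the two parts belongs to $F_{A_{\alpha+1}}$; call it $b_{\alpha+1}$.

At a limit $\delta$ let $b_\delta=\bigwedge_{\alpha<\delta}b_\alpha$, and define $A_\delta$ as above, omitting $b_\delta$ if it is $0$. It refines each earlier $A_\alpha$. Hence for every $\alpha<\delta$ some member of $F_{A_\delta}$ is below $b_\alpha$. As $F_{A_\delta}$ is finite, one of its members is below all the $b_\alpha$, and this member can only be $b_\delta$.
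\end{proof}

\begin{definition}\label{b3}
1) A \emph{level} is a pair $d=(A,w)$ with $A\in\Par$ and $w\subseteq\mu$ finite. Let $(A,w)\sqsubseteq(A',w')$ mean that $A\sqsubseteq A'$ and $w\subseteq w'$. The levels form a directed set.

\noindent 2) $G_d$ is the free abelian group with basis $A\times w$, equipped with some translation-invariant linear order. For $d\sqsubseteq d'$, the homomorphism $\pi_d:G_{d'}\to G_d$ sends $(a',i)$ to $(a,i)$ if $i\in w$ and $a'\le a\in A$, and sends it to $0$ if $i\notin w$. These maps form an inverse system.

\noindent 3) $E$ is the disjoint union of the groups $G_d$. Fix an injection $o:E\to\mu$. With $\bfc_0$ as in \ref{a2}, for $\zeta<\xi<\lambda$ and $e\in E$ let
$$\bfc(\zeta,\xi,e)=\bfc_0(\mu\cdot\zeta,\ \mu\cdot\xi+o(e)).$$

\noindent 4) Give each $\xi<\lambda$ a level $d_\xi$, and declare it \emph{quiet} or \emph{active}. Give each active $\xi$ also a finite partial function $m_\xi$ from $\lambda\times E$ to $2$. Do this so that each level is given to $\lambda$ quiet ordinals, and each pair $(d,m)$ is given to $\lambda$ active ordinals. For $\zeta<\xi$ with $\xi$ active, let $\bfc^*(\zeta,\xi,e)$ be $m_\xi(\zeta,e)$ if this is defined, and $\bfc(\zeta,\xi,e)$ otherwise.

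\noindent 5) The ordered graph $J_*$ has the vertices $(\xi,h)$ with $\xi<\lambda$ and $h\in G_{d_\xi}$, ordered lexicographically. We call $\xi$ the \emph{ordinal}, $d_\xi$ the \emph{level} and $h$ the \emph{label} of the vertex. Vertices with the same ordinal are not adjacent. For $\zeta<\xi$, the vertices $(\zeta,g)$ and $(\xi,h)$ are adjacent iff
$$\xi\text{ is active},\qquad d_\zeta\sqsubseteq d_\xi,\qquad \bfc^*\big(\zeta,\xi,\,g-\pi_{d_\zeta}(h)\big)=1.$$

\noindent 6) For $\eps\in{}^\mu2$, let $I_\eps$ be the induced subgraph on those $(\xi,h)$ such that, with $d_\xi=(A,w)$, we have $\sum_{a\in A}h(a,i)=\eps(i)$ for every $i\in w$.
\end{definition}

\begin{claim}\label{b4}
$1)$ $\Vdash_\bbP$ ``$I_\eps\cong I_{\eps'}$'' for all $\eps,\eps'\in{}^\mu2$ from $\bfV$.

\noindent $2)$ Let $Y_0\subseteq Y\subseteq J_*$ be finite, and let $d$ be a level above the levels of all members of $Y$. Then $I_\eps$ contains vertices of level $d$, with arbitrarily large active ordinals, whose set of neighbours in $Y$ is $Y_0$.
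\end{claim}

\begin{proof}
1) In $\bfV[\bfG]$, let $a_A$ be the member of $A\in\Par$ which lies in the generic ultrafilter. For $d=(A,w)$ put $g_d=\sum_{i\in w}(\eps'(i)-\eps(i))\,(a_A,i)$. Then $\pi_d(g_{d'})=g_d$ whenever $d\sqsubseteq d'$. Hence $(\xi,h)\mapsto(\xi,h+g_{d_\xi})$ is an automorphism of $J_*$, and it maps $I_\eps$ onto $I_{\eps'}$.

2) Fix $h\in G_d$ with the sums required for $I_\eps$. For $(\zeta,g)\in Y$ let $m(\zeta,g-\pi_{d_\zeta}(h))$ be $1$ if $(\zeta,g)\in Y_0$, and $0$ otherwise. Take any large active $\xi$ with $(d_\xi,m_\xi)=(d,m)$.
\end{proof}

\begin{claim}\label{b5}
Let $Z\in[\lambda]^\lambda$, and let $u_k$ $(k\in Z)$ be $n$-element subsets of $\lambda$ with $u_k<u_{k'}$ for $k<k'$. Then the following holds for a club of $\delta<\lambda$. For all finite $\Omega\subseteq\lambda$ and $E_0\subseteq E$, and every $t:n\times(\Omega\setminus\delta)\times E_0\to2$, there is $k\in Z$ such that $\Omega\cap\delta<u_k<\Omega\setminus\delta$ and
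$$\bfc(u_k(\ell),\xi,e)=t(\ell,\xi,e)\quad\text{for all }\ell<n,\ \xi\in\Omega\setminus\delta,\ e\in E_0.$$
\end{claim}

\begin{proof}
It suffices to find, for each $\gamma<\lambda$, some $\gamma'<\lambda$ such that for every finite $\Omega\subseteq\lambda\setminus\gamma'$, every $E_0$ and every $t$, some $k\in Z$ satisfies the equations and $\{\gamma\}<u_k<\Omega$. Then any limit $\delta$ closed under $\gamma\mapsto\gamma'$ is as required.

Suppose that $\gamma$ has no such $\gamma'$. Choose counterexamples $(\Omega_\beta,E_\beta,t_\beta)$ and $k_\beta\in Z$, for $\beta<\lambda$, with $\{\gamma\}<u_{k_\beta}<\Omega_\beta<u_{k_{\beta'}}$ whenever $\beta<\beta'$. After thinning out, $|\Omega_\beta|$ and $E_\beta$ do not depend on $\beta$, and neither does $t_\beta$ when read through the increasing enumeration of $\Omega_\beta$. Apply \ref{a2} to the sets
$$w_\beta=\{\mu\cdot\zeta:\zeta\in u_{k_\beta}\}\cup\{\mu\cdot\xi+o(e):\xi\in\Omega_\beta,\ e\in E_\beta\}.$$
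We obtain $\beta<\beta'$ such that $u_{k_\beta}$ satisfies the equations for $(\Omega_{\beta'},E_{\beta'},t_{\beta'})$, a contradiction.
\end{proof}

\subsection*{\S2(B) Linear orders}

\begin{claim}\label{b7}
For every infinite cardinal $\lambda$ there are linear orders $I^\eps$ $(\eps\in{}^\lambda2)$ such that:
\begin{enumerate}[(a)]
\item $I^\eps$ is a sum $\sum_{\alpha<\lambda}I^\eps_\alpha$ of non-empty orders of cardinality $\le2^{|\bbP|}$ with no first element;
\item $I^\eps$ and $I^{\eps'}$ are $\bbP$-twins whenever $\eps\ne\eps'$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\Theta$ be the set of infinite regular cardinals $\le|\bbP|$. Call a linear order \emph{full} if, whenever $\vartheta\in\Theta$, $\LL x_i:i<\vartheta\RR$ is strictly increasing, $\LL y_i:i<\vartheta\RR$ is strictly decreasing and all $x_i<y_j$, some element lies strictly between the two sequences.

Let $K$ be a $|\bbP|^+$-saturated divisible ordered abelian group of cardinality $2^{|\bbP|}$. For $\theta\in\Theta$ let $P_\theta$ be $({}^\theta K)^{\bfV}$ with the lexicographic order, and let $Q_\theta=P_\theta\setminus\{0\}$. Both orders are dense and have no endpoints.

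\begin{enumerate}
\item[$(*)_1$] $P_\theta$ is full and $Q_\theta$ is not.
\end{enumerate}
[Why? Let $e_\alpha$ have the value $1$ at $\alpha$ and $0$ elsewhere, where $1$ is a fixed positive element of $K$. Only $0$ lies between $\LL-e_\alpha:\alpha<\theta\RR$ and $\LL e_\alpha:\alpha<\theta\RR$, so $Q_\theta$ is not full.

Now let $x_i,y_i\in P_\theta$ be as in the definition. Consider the sequences which are initial segments both of some $x_i$ and of some $y_j$. Each of them is an initial segment of all later terms, so they form a chain. Let $s$ be its union, of length $\alpha\le\theta$. Any $x_i$ not extending $s$ is below all extensions of $s$, since otherwise it would be above some $y_j$. The dual statement holds for the $y_j$.

If $\alpha=\theta$, then $s$ lies between the two sequences. If $\alpha<\theta$, then by the maximality of $s$ we have $x_i(\alpha)<y_j(\alpha)$ whenever both extend $s$. By saturation some $k\in K$ lies strictly between these two sets of values. Any extension of $s^\frown\LL k\RR$ is as required.]

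\begin{enumerate}
\item[$(*)_2$] In $\bfV[\bfG]$ there is $\theta\in\Theta$ with $P_\theta\cong Q_\theta$.
\end{enumerate}
[Why? Let $\theta$ be the least ordinal such that $\bfV[\bfG]$ has a new function $r:\theta\to\bfV$. Since $\bfG\notin\bfV$, we have $\theta\le|\bbP|$. All proper initial segments of $r$ are in $\bfV$. Also $\theta$ is infinite and regular in $\bfV$, since the restrictions of $r$ along a shorter cofinal sequence would form a shorter new function. Each value of a name for $r$ has at most $|\bbP|$ possibilities, so after recoding we may assume $r:\theta\to K$.

Given $x\in P_\theta$, let $\alpha$ be the first place where $x$ differs from $r$. Subtract $r(\beta)$ from $x(\beta)$ for all $\beta\le\alpha$, and leave the other coordinates unchanged. The result is in $\bfV$, and its first non-zero coordinate is $\alpha$. This map is an order isomorphism from $P_\theta$ onto $Q_\theta$.]

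\smallskip
The cardinal $\theta$ may depend on $\bfG$, so we combine all the candidates. Let $\Gamma$ be the free abelian group on $\Theta$, with a translation-invariant linear order. For $\gamma\in\Gamma$ let $W_\gamma$ be the ordered sum over $\theta\in\Theta$ of $P_\theta$ if $\gamma(\theta)=0$, and of $Q_\theta$ otherwise.

\begin{enumerate}
\item[$(*)_3$] $W_\gamma$ is dense without endpoints, and it is full iff $\gamma=0$.
\end{enumerate}
[Why? Only the fullness of $W_0$ needs comment. If some summand contains both an $x_i$ and a $y_j$, use $(*)_1$. Otherwise, consider the first summand containing some $y_j$. Its coinitiality is $>|\bbP|$, so it has an element below all the $y_j$.]

\smallskip
Let $\mathbf 2,\mathbf 3$ be the orders with two and three elements. For $\iota<2$ put
$$L^\iota=\sum\Big\{W_\gamma+\mathbf 2:\gamma\in\Gamma,\ \textstyle\sum_\theta\gamma(\theta)=\iota\Big\},\qquad I^\eps=\displaystyle\sum_{\alpha<\lambda}\big(L^{\eps(\alpha)}+\bbQ+\mathbf 3\big).$$
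Clause (a) is clear.

In $\bfV[\bfG]$ take $\theta$ as in $(*)_2$. Adding the generator $\theta$ maps the index set of $L^0$ onto that of $L^1$, preserving the order, and it does not change the isomorphism type of $W_\gamma$. So $L^0\cong L^1$ there, and all the $I^\eps$ are isomorphic.

In $\bfV$, the displayed copies of $\mathbf 2$ and $\mathbf 3$ are exactly the maximal finite convex sets with more than one element. The copies of $\mathbf 3$ determine the blocks $I^\eps_\alpha$. Each copy of $\mathbf 2$ determines its $W_\gamma$, as the largest convex set immediately to its left which meets none of these finite sets. By $(*)_3$, $\eps(\alpha)=0$ iff one of the sets $W_\gamma$ in the $\alpha$-th block is full. So $I^\eps$ determines $\eps$.
\end{proof}

\section{Existence for independent $T$}

\begin{convention}
$T$ is independent, and $T_1,\varphi,\Phi$ are as in \ref{a1}. The cardinal $\mu\ge2^{|\bbP|}+|T_1|$ is regular, $\lambda=\mu^+$, and we use the notation of \S2(A).
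\end{convention}

\begin{claim}\label{c2}
If $\eps\ne\eps'$ are in ${}^\mu2$, then $\GEM_T(I_\eps,\Phi)\not\cong\GEM_T(I_{\eps'},\Phi)$.
\end{claim}

\begin{proof}
By symmetry we may fix $i_*$ with $\eps(i_*)=0$ and $\eps'(i_*)=1$. Let $I=I_\eps$ and $J=I_{\eps'}$. Toward a contradiction, let $f$ be an isomorphism from $M=\GEM_T(I,\Phi)$ onto $N=\GEM_T(J,\Phi)$.

We identify $A\in\Par$ with the level $(A,\{i_*\})$, so $G_A$ is free on $A$. If $d_\zeta=A$, then $(\zeta,0)\in I$, while the coefficients of any $g$ with $(\zeta,g)\in J$ have sum $1$.

\medskip\noindent\textbf{Stage A: uniform families.}
Fix $A\in\Par$. For each quiet $\zeta$ of level $A$, write $f(a_{(\zeta,0)})$ as a term applied to a finite subset of $J$. Apply the $\Delta$-system lemma to the finite sets consisting of $\zeta$ and the ordinals of that subset. Since there are at most $\mu$ terms, levels and labels, further thinning gives the following.

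\begin{enumerate}
\item[$(*)_1$] There are a term $\sigma_A$, a finite $Y_A\subseteq J$, numbers $\ell_A<n_A$, levels $d_{A,\ell}$ $(\ell<n_A)$, a finite $P_A\subseteq n_A\times E$, and sets $u_{A,k}\in[\lambda]^{n_A}$ $(k<\lambda)$ such that:
\begin{enumerate}[(a)]
\item $u_{A,k}<u_{A,k'}$ for $k<k'$, and these sets are above the ordinals of $Y_A$;
\item $u_{A,k}(\ell)$ has level $d_{A,\ell}$, and $\zeta_{A,k}:=u_{A,k}(\ell_A)$ is quiet of level $A$;
\item $P_{A,k}:=\{(u_{A,k}(\ell),g):(\ell,g)\in P_A\}$ is a subset of $J$;
\item $f(a_{(\zeta_{A,k},0)})=\sigma_A(Y_A\cup P_{A,k})$.
\end{enumerate}
\end{enumerate}

Fix a uniform ultrafilter on $\lambda$. For each finite $Y\subseteq J$, choose $Z_{A,Y}$ in the ultrafilter on which the quantifier-free type of $P_{A,k}$ over $Y$ is constant. We call this the \emph{typical} type. By a diagonal intersection, there is $\delta<\lambda$ such that:

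\begin{enumerate}
\item[$(*)_2$] $\delta$ is above the ordinals of every $Y_A$, and it satisfies the conclusion of \ref{b5} for $\LL u_{A,k}:k\in Z_{A,Y}\RR$ whenever $A\in\Par$ and all ordinals of $Y$ are $<\delta$.
\end{enumerate}

A vertex is \emph{low} if its ordinal is $<\delta$, and \emph{high} otherwise. A set $X$ of vertices splits accordingly into $X^\lo$ and $X^\hi$.

\medskip\noindent\textbf{Stage B: two Boolean functions.}
A \emph{$J$-presentation} is a pair $\bfx=(\rho,X)$, where $X\subseteq J$ is finite and $\rho(X)$ is a tuple from $N$ of the length appropriate for $\varphi$. We define \emph{$I$-presentations} of tuples from $M$ in the same way.

Let $\bfx=(\rho,X)$ be a $J$-presentation, and let $\eta:P_A\times X^\hi\to2$. Define an ordered graph on the disjoint union of $Y_A\cup X$ and $P_A$ as follows. On $Y_A\cup X$ it agrees with $J$. The set $P_A$ has the typical type over $Y_A\cup X^\lo$, it lies below $X^\hi$, and its edges to $X^\hi$ are given by $\eta$. Let
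$$\Psi_A(\bfx,\eta)=\text{the truth value of }\varphi\big(\sigma_A(Y_A\cup P_A),\rho(X)\big)$$
in the GEM model over this graph.

Let $\bfx'=(\rho',X')$ be an $I$-presentation, and let $X''\subseteq(X')^\hi$. Add to $X'$ a vertex $v$ between the low and the high vertices, with $X''$ as its set of neighbours. Let $\Xi(\bfx',X'')$ be the truth value of $\varphi(a_v,\rho'(X'))$. Note that $\Xi$ does not involve $A$.

An \emph{$A$-valuation} is a function $t:n_A\times\lambda\times E\to2$. It determines $\eta_{A,t}:P_A\times X^\hi\to2$ and $X'_{A,t}\subseteq(X')^\hi$ by
\begin{align*}
\eta_{A,t}\big((\ell,g),(\xi,h)\big)=1&\iff \xi\text{ is active},\ d_{A,\ell}\sqsubseteq d_\xi,\ t(\ell,\xi,g-\pi_{d_{A,\ell}}h)=1,\\
(\xi,h)\in X'_{A,t}&\iff \xi\text{ is active},\ A\sqsubseteq d_\xi,\ t(\ell_A,\xi,-\pi_Ah)=1.
\end{align*}

\begin{enumerate}
\item[$(*)_3$] If $f(\rho'(X'))=\rho(X)$, then $\Xi(\bfx',X'_{A,t})=\Psi_A(\bfx,\eta_{A,t})$ for every $A$ and every $A$-valuation $t$.
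\end{enumerate}
[Why? Let $\Omega$ consist of the ordinals of $Y_A\cup X\cup X'$, together with all ordinals appearing in the domain of $m_\xi$ for the active $\xi$ among them. Let $E_0$ contain the finitely many members of $E$ appearing in the two displayed definitions. By $(*)_2$ there is $k\in Z_{A,Y_A\cup X^\lo}$ such that $u_{A,k}$ lies between $\Omega\cap\delta$ and $\Omega\setminus\delta$, and $\bfc(u_{A,k}(\ell),\xi,e)=t(\ell,\xi,e)$ for all $\ell<n_A$, $\xi\in\Omega\setminus\delta$ and $e\in E_0$.

Since $u_{A,k}$ is disjoint from $\Omega$, we may replace $\bfc$ by $\bfc^*$ for all the edges that concern us. So the edges between $P_{A,k}$ and $X^\hi$ are given by $\eta_{A,t}$. Since $\zeta_{A,k}$ is quiet, $(\zeta_{A,k},0)$ has no low neighbour in $X'$, and its set of high neighbours there is $X'_{A,t}$. Thus the left side of $(*)_3$ is the truth value of $\varphi(a_{(\zeta_{A,k},0)},\rho'(X'))$ in $M$, and the right side is the truth value of its image under $f$.]

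\medskip\noindent\textbf{Stage C: essential labels.}
Call $g\in G_A$ \emph{essential} for $A$ if $(\ell_A,g)\in P_A$ and there are a $J$-presentation $\bfx=(\rho,X)$, a vertex $v\in X^\hi$, and functions $\eta^0,\eta^1$ differing only at $((\ell_A,g),v)$, such that $\Psi_A(\bfx,\eta^0)\ne\Psi_A(\bfx,\eta^1)$. Let $U_A$ be the finite set of labels essential for $A$. By changing one value at a time we get:

\begin{enumerate}
\item[$(*)_4$] If $\Psi_A(\bfx,\eta^0)\neq\Psi_A(\bfx,\eta^1)$, and $\eta^0,\eta^1$ differ only at pairs $((\ell_A,g),v)$ with $g$ in a set $S$, then $U_A\cap S\ne\emptyset$.
\item[$(*)_5$] $U_A\ne\emptyset$.
\end{enumerate}
[Why $(*)_5$? Take an active $\xi\ge\delta$ of level $A$. Let $\bfx'$ present $a_{(\xi,0)}$ with $X'=\{(\xi,0)\}$, and let $\bfx$ present its image under $f$. By the choice of $\varphi$, $\Xi(\bfx',X'_{A,t})=t(\ell_A,\xi,0)$. Apply $(*)_3$ to two valuations differing only at $(\ell_A,\xi,0)$, and use $(*)_4$.]

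\begin{enumerate}
\item[$(*)_6$] If $A\sqsubseteq A'$ and $g\in U_A$, then $g=\pi_A(g')$ for some $g'\in U_{A'}$.
\end{enumerate}
Why? Let $\bfx=(\rho,X)$, $v$, $\eta^0$, $\eta^1$ witness $g\in U_A$. Choose a level $d$ above $A'$, above every $d_{A,\ell}$, and above the levels of the members of $Y_A\cup X^\lo$.

The function $\Psi_A(\bfx,-)$ does not change if we replace $X^\hi$ by high vertices of $J$ with the same quantifier-free type over $Y_A\cup X^\lo$. So, applying \ref{b4}(2) to the high vertices in increasing order, we may assume that
$$X^\hi=\{(\xi_j,h_j):j<n\},\quad\text{where the $\xi_j$ are distinct, active and of level $d$}.$$
Say $v=(\xi_{j_*},h_{j_*})$.

Distinct pairs $((\ell,\hat g),(\xi_j,h_j))\in P_A\times X^\hi$ now give distinct triples $(\ell,\xi_j,\hat g-\pi_{d_{A,\ell}}h_j)$. Hence for $\iota<2$ there is an $A$-valuation $t^\iota$, vanishing outside these triples, with $\eta_{A,t^\iota}=\eta^\iota$. The two valuations differ only at $(\ell_A,\xi_{j_*},g-\pi_Ah_{j_*})$. Define $A'$-valuations $s^\iota$ by
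$$s^\iota(\ell_{A'},\xi,e')=t^\iota(\ell_A,\xi,\pi_Ae')\quad\text{for }e'\in G_{A'},$$
with all other values $0$.

As $f$ is onto, some $I$-presentation $\bfx'=(\rho',X')$ satisfies $f(\rho'(X'))=\rho(X)$. We claim that $X'_{A',s^\iota}=X'_{A,t^\iota}$. A high vertex $(\xi,h)\in X'$ belongs to neither set if $\xi$ is none of the $\xi_j$. If $\xi$ is some $\xi_j$, then $\xi$ is active, $A\sqsubseteq A'\sqsubseteq d_\xi$, and $s^\iota(\ell_{A'},\xi,-\pi_{A'}h)=t^\iota(\ell_A,\xi,-\pi_Ah)$. This proves the equality.

Using $(*)_3$ for $A'$ and for $A$, we get
$$\Psi_{A'}(\bfx,\eta_{A',s^\iota})=\Xi(\bfx',X'_{A',s^\iota})=\Xi(\bfx',X'_{A,t^\iota})=\Psi_A(\bfx,\eta^\iota).$$
So the left side depends on $\iota$. But $\eta_{A',s^0}$ and $\eta_{A',s^1}$ differ only at pairs $((\ell_{A'},g'),v)$ for which $\pi_A(g'-\pi_{A'}h_{j_*})=g-\pi_Ah_{j_*}$, that is, $\pi_A(g')=g$. Now $(*)_4$ gives $(*)_6$.

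\medskip\noindent\textbf{Stage D: the contradiction.}
Let $F_A\subseteq A$ be the union of the supports of the members of $U_A$. It is finite. It is non-empty by $(*)_5$, because the coefficients of each $g\in U_A$ have sum $1$. If $A\sqsubseteq A'$ and $a$ is in the support of $\pi_A(g')$, then some $a'\le a$ is in the support of $g'$. So by $(*)_6$ the sets $F_A$ contradict \ref{b2}.
\end{proof}

\begin{conclusion}\label{c9}
Theorem \ref{main}$(2)$ holds.
\end{conclusion}

\begin{proof}
The models $\GEM(I_\eps,\Phi)\rest\tau_{T_1}$, for $\eps\in{}^\mu2$, have cardinality $\mu^+$. Apply \ref{b4}(1) and \ref{c2}.
\end{proof}

\section{Existence for dependent unstable $T$}

\begin{convention}\label{d1}
$T$ is dependent and unstable, and $(D,\le)$ is as in \ref{a4}. Its parameters are named by constants until the end of \ref{d13}. Write $x\ll y$ when $x,y\in D$ and $y\not\le x$. This relation is type-definable.

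By compactness, some finite part $x\lhd y$ of the disjunction defining $x\le y$ is already total on $D$. So for $x,y\in D$,
$$x\ll y\ \Rightarrow\ x\lhd y\ \Rightarrow\ x\le y.$$
The following statements hold for $x,y\in D$. By compactness again, they hold for all $x,y$ in some definable $D^*\supseteq D$.
\begin{enumerate}[(a)]
\item $x\lhd y$ or $y\lhd x$.
\item If $a\ll b$, then $b\lhd y\Rightarrow a\lhd y$, and $y\lhd a\Rightarrow y\lhd b$, and $\neg(b\lhd y\wedge y\lhd a)$.
\end{enumerate}
We make ``$x,y\in D^*$'' part of the formula $x\lhd y$. Let $(a,b)$ denote the definable set $\{y:a\lhd y\wedge y\lhd b\}$. By (b), if $a\ll a'$ and $b'\ll b$, then $(a',b')\subseteq(a,b)$.
\end{convention}

\subsection*{\S4(A) Rulers}

\begin{definition}\label{d2}
A sequence of formulas $\LL\theta_\alpha(x,y_\alpha):\alpha<\nu\RR$ is a \emph{pattern} if there are $x_*\in D$ and mutually indiscernible sequences $R=\LL r_q:q\in\bbQ\RR$ and $S^\alpha=\LL s^\alpha_q:q\in\bbQ\RR$ $(\alpha<\nu)$ such that
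$$r_0\ll x_*\ll r_1\qquad\text{and}\qquad\theta_\alpha(x_*,s^\alpha_0)\wedge\neg\theta_\alpha(x_*,s^\alpha_1)\quad(\alpha<\nu).$$
\end{definition}

The empty sequence is a pattern, as $D$ has an infinite chain. By compactness, an increasing union of patterns is a pattern. No formula $\theta$ occurs infinitely often in a pattern. Indeed, we may shift $(s_0^\alpha,s_1^\alpha)$ to $(s_1^\alpha,s_2^\alpha)$ for any set of $\alpha$'s, so $\theta$ would shatter infinitely many of the $s_1^\alpha$.

Hence there is a pattern which cannot be extended, and its length $\nu$ is $<|T|^+$. We fix it, together with witnesses $R,S^\alpha,x_*$.

\begin{claim}\label{d3}
Let $R'$, $S'^\alpha$ $(\alpha<\nu)$ and $S'$ be infinite sequences, mutually indiscernible over a set $A$, where $S'$ has no first element or no last element. Let $x\in D$. Assume that $r\ll x\ll r'$ for some $r$ before $r'$ in $R'$. Assume also that, for each $\alpha<\nu$, we have $\theta_\alpha(x,s)\wedge\neg\theta_\alpha(x,s')$ for some $s$ before $s'$ in $S'^\alpha$. Then $S'$ is indiscernible over $A\cup\{x\}$.
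\end{claim}

\begin{proof}
Otherwise some $\theta(x,\bar y,a)$, with $a$ from $A$, distinguishes two increasing tuples $\bar s,\bar s'$ from $S'$. Compare both with a third tuple lying entirely after them, or entirely before them. Negating $\theta$ if necessary, we may thus assume that $\bar s$ entirely precedes $\bar s'$ and that $\theta(x,\bar s,a)\wedge\neg\theta(x,\bar s',a)$.

Stretch the sequences, group $S'$ into consecutive blocks of the length of $\bar s$, and append $a$ to each block. We obtain mutually indiscernible sequences indexed by $\bbQ$, whose terms with indices $0$ and $1$ have the same joint type as the chosen pairs. So the pattern can be extended by $\theta$, a contradiction.
\end{proof}

\begin{definition}\label{d4}
1) Let $H=\LL r_q:q<0\RR$ and $K=\LL r_q:q>1\RR$. Let $\bfS^-$ list the $s^\alpha_q$ with $q<0$, and let $\bfS^+$ list those with $q\ge0$. Let $B$ consist of $H$, $K$, $\bfS^-$ and the constants from \ref{d1}. So $|B|\le|T|$.

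\noindent 2) A sequence $Z$ is a \emph{ruler} if $H+Z+K$ is indiscernible over $\bfS^-$. So a ruler is a $\ll$-increasing sequence in $D$.

\noindent 3) A pair $u,v\in D$ is \emph{long} if there is a ruler $(y_0,y_1,y_2)$ in $\gC$ with $u\ll y_0$ and $y_2\ll v$.
\end{definition}

Being long depends only on the type of the pair over $B$. It is preserved when $u$ is decreased or $v$ is increased. Any increasing pair from a ruler is long, since indiscernible sequences can be stretched.

The next claim is the heart of this section.

\begin{claim}\label{d5}
Let $u_l,v_l$ be a long pair for each $l<p$, with $v_l\le u_{l+1}$. Then there is a single ruler $\LL z_l:l<p\RR$ with $u_l\ll z_l\ll v_l$ for all $l<p$.
\end{claim}

\begin{proof}
\textbf{Stage A: a dichotomy.} Apply \ref{d3} with $R'=\LL r_q:0\le q\le1\RR$ and $S'^\alpha=\LL s^\alpha_q:q\ge0\RR$, once for $S'=H$ over $\bfS^-\cup K$, and once for $S'=K$ over $\bfS^-\cup H$. We get:

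\begin{enumerate}
\item[$(*)_1$] $H$ and $K$ are mutually indiscernible over $\bfS^-\cup\{x_*\}$.
\end{enumerate}

Consider pairs $\mathbf i=(n,\Delta)$, where $n<\omega$ and $\Delta$ is a finite set of formulas over $\bfS^-$ containing ``$y\in D^*$''. They form a directed set. For $n$-tuples $\bar h,\bar k$, let $\psi_{\mathbf i}(y',y'',\bar h,\bar k)$ say that increasing subsequences of $\bar h+(y',y'')+\bar k$ satisfy the same formulas from $\Delta$ as increasing subsequences of $R$. Put
$$X_{\mathbf i}(x;\bar h,\bar k)=\{y'':\exists y'\,(x\lhd y'\wedge\psi_{\mathbf i}(y',y'',\bar h,\bar k))\}\subseteq D^*.$$

For $X,X'\subseteq D^*$ write $X\preceq X'$ if $(\forall w'\in X')(\exists w\in X)\,w\lhd w'$. If this fails, as witnessed by $w'$, then $w'\lhd w$ for all $w\in X$ by \ref{d1}(a), so $X'\preceq X$.

Take increasing $n$-tuples $\bar h_0<\bar h_1$ from $H$ and $\bar k_0<\bar k_1$ from $K$. At least one of the following holds, and by $(*)_1$ neither depends on the choice of the tuples:
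\begin{align*}
(\mathrm L)_{\mathbf i}\qquad&X_{\mathbf i}(x_*;\bar h_0,\bar k_0)\preceq X_{\mathbf i}(x_*;\bar h_1,\bar k_1),\\
(\mathrm R)_{\mathbf i}\qquad&X_{\mathbf i}(x_*;\bar h_1,\bar k_1)\preceq X_{\mathbf i}(x_*;\bar h_0,\bar k_0).
\end{align*}
So one of the two holds for a cofinal set of $\mathbf i$.

\medskip\noindent\textbf{Stage B: assume that $(\mathrm L)_{\mathbf i}$ holds cofinally.} We prove:

\begin{enumerate}
\item[$(*)_2$] If $(z)+Z$ is a finite ruler, the pair $u,v$ is long and $v\le z$, then there are $y',y''$ such that $u\ll y'\ll y''\ll v$ and $(y',y'')+Z$ is a ruler.
\end{enumerate}
This suffices. Start with a ruler of length two inside the last interval, and apply $(*)_2$ to the other intervals from right to left. Each step discards the first element $z$ and adds two new elements.

To prove $(*)_2$, let $(y_0,y_1,y_2)$ witness that $u,v$ is long.

\begin{enumerate}
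\item[$(*)_3$] There is $\bfS'\equiv_B\bfS^+$ such that both $H+(z)+Z+K$ and $H+(y_0,y_1,y_2)+K$ are indiscernible over $\bfS^-\cup\bfS'$.
\end{enumerate}
[Why? A finite part of these demands mentions finitely many members of $\bfS^-$. It is satisfied by interpreting the variables for $\bfS'$, in the right order, by later members of the corresponding sequences in $\bfS^-$.]

\smallskip
Then $(y_0,y_1,\bfS')\equiv_B(r_0,r_1,\bfS^+)$, so there is $x$ with
$$(x,y_0,y_1,\bfS')\equiv_B(x_*,r_0,r_1,\bfS^+).$$
In particular, $x\equiv_Bx_*$ and $y_0\ll x\ll y_1$.

\begin{enumerate}
\item[$(*)_4$] For every proper initial segment $H_0$ of $H$, the sequence $Z+K$ is indiscernible over $\bfS^-\cup H_0\cup\{x\}$.
\end{enumerate}
[Why? Let $R'=(H\setminus H_0)+(z)$, and let $S'^\alpha$ be the sequences in $\bfS'$. By $(*)_3$, every finite tuple from $H+(z)+Z+K$ has the same type over $\bfS^-\cup\bfS'$ as a tuple from $H$. So $R'$, the $S'^\alpha$ and $Z+K$ are mutually indiscernible over $\bfS^-\cup H_0$. Also $H\ll x\ll z$. Apply \ref{d3}.]

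\smallskip
Now let $\mathbf i=(n,\Delta)$ satisfy $(\mathrm L)_{\mathbf i}$. Let $\bar h_0$ from $H$ and $\bar z$ from $Z+K$ be arbitrary increasing $n$-tuples. Choose $\bar h_1>\bar h_0$ in $H$ and $\bar k_1>\bar z$ in $K$. By $(*)_4$, the tuple $(\bar z,\bar k_1)$ has the same type over $\bfS^-,\bar h_0,\bar h_1,x$ as an increasing tuple from $K$. As $x\equiv_Bx_*$, it follows that
$$X_{\mathbf i}(x;\bar h_0,\bar z)\preceq X_{\mathbf i}(x;\bar h_1,\bar k_1).$$
The set on the right contains $y_2$, because $(y_1,y_2)$ is a ruler and $x\lhd y_1$. Hence there are $y',y''$ with
$$x\lhd y',\qquad y''\lhd y_2,\qquad\psi_{\mathbf i}(y',y'',\bar h_0,\bar z).$$

Since $\mathbf i$ ranges over a cofinal set, compactness gives $y',y''$ such that $(y',y'')+Z$ is a ruler, $x\lhd y'$ and $y''\lhd y_2$. Then $u\ll x\le y'\ll y''\le y_2\ll v$. This proves $(*)_2$.

\medskip\noindent\textbf{Stage C: assume that $(\mathrm R)_{\mathbf i}$ holds cofinally.} Now we work from left to right. Suppose that $Z+(z)$ is a ruler, the pair $u,v$ is long and $z\le u$. We need a ruler $Z+(y',y'')$ with $u\ll y'\ll y''\ll v$.

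Choose $y_0,y_1,y_2,\bfS'$ and $x$ as in Stage B, with $Z+(z)$ in place of $(z)+Z$. For a proper final segment $K_1$ of $K$, apply \ref{d3} with $R'=(z)+(K\setminus K_1)$. It shows that $H+Z$ is indiscernible over $\bfS^-\cup K_1\cup\{x\}$.

Given increasing $n$-tuples $\bar z$ from $H+Z$ and $\bar k_1$ from $K$, choose $\bar h_0<\bar z$ in $H$ and $\bar k_0<\bar k_1$ in $K$. Then $(\mathrm R)_{\mathbf i}$ gives
$$X_{\mathbf i}(x;\bar z,\bar k_1)\preceq X_{\mathbf i}(x;\bar h_0,\bar k_0).$$
The set on the right contains $y_2$, and we finish by compactness as before.
\end{proof}

\subsection*{\S4(B) Filling and omitting cuts}

From now on $\kappa>|T|$ is a regular cardinal.

\begin{definition}\label{d6}
1) A \emph{long cut} $g$ is a pair of sequences $\LL u_i:i<\kappa\RR$, $\LL u'_j:j<\kappa^+\RR$ in $D$ such that:
\begin{enumerate}[(a)]
\item $u_i\ll u'_j$ for all $i,j$;
\item the pair $u_i,u_{i'}$ is long for $i<i'$, and the pair $u'_{j'},u'_j$ is long for $j<j'$.
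\end{enumerate}
Its \emph{neighbourhoods} are the definable sets $(u_i,u'_j)$. Any $|T|$ of them include a common neighbourhood. An element \emph{fills} $g$ if it lies in every neighbourhood.

\noindent 2) Let $h=(\LL v_i\RR_i,\LL v'_j\RR_j)$ be another long cut. Write $g<h$ if $u'_j\ll v_i$ for some $i,j$. We call $g,h$ \emph{separated} if $g<h$ or $h<g$. We call them \emph{equivalent} if $\LL u_i\RR_i$ and $\LL v_i\RR_i$ are cofinal in each other, and $\LL u'_j\RR_j$ and $\LL v'_j\RR_j$ are coinitial in each other.

\noindent 3) A set $A$ containing the terms of $g$ \emph{avoids} $g$ if no non-empty $A$-definable set is included in all neighbourhoods of $g$.

\noindent 4) Let $M\supseteq B$ be a model. A \emph{gap} of $M$ is a long cut in $M$ which no element of $M$ fills. $\Gap(M,B)$ is the set of gaps of $M$ modulo equivalence, ordered by $<$.
\end{definition}

A long cut in a model $M$ is a gap iff $M$ avoids it. If $g$ is a gap of $M$, then each $y\in D(M)$ satisfies $y\ll u_i$ for some $i$, or $u'_j\ll y$ for some $j$. Hence two gaps of $M$ are either equivalent or separated. So $\Gap(M,B)$ is a linear order, and it is an isomorphism invariant of $(M,b)_{b\in B}$.

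\begin{claim}\label{d7}
Let $g,h$ be separated long cuts. Let $W(u,u')$ be a family of sets defined by one formula, with parameters allowed, such that $W(u,u')\subseteq W(v,v')$ whenever $(u,u')\subseteq(v,v')$. Assume that every neighbourhood of $h$ includes $W(U)$ for some neighbourhood $U$ of $g$. Then for some neighbourhood $U$ of $g$, the set $W(U)$ is included in every neighbourhood of $h$.
\end{claim}

\begin{proof}
Suppose not, and fix $n<\omega$. Choose neighbourhoods $U_0,U'_0,U_1,U'_1,\dots$ of $g$ and $N_0,N'_0,N_1,N'_1,\dots$ of $h$. In each list both indices should increase strictly, starting beyond those which witness separation. We demand:
\begin{itemize}
\item $W(U_l)\subseteq N'_l$ for even $l<n$. For this choose $N_l,N'_l$ first, and use the assumption.
\item $W(U'_l)\not\subseteq N_l$ for odd $l<n$. For this choose $U_l,U'_l$ first, and use the failure of the conclusion.
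\end{itemize}

The left endpoints of $U_l$ and $U'_l$ form a long pair, and so do their right endpoints. The same is true for $N_l$ and $N'_l$. These $4n$ pairs do not overlap. By \ref{d5}, a single ruler has a point strictly inside each of them. Call these points $p_l,p'_l,q_l,q'_l$ respectively. Then
$$U'_l\subseteq(p_l,p'_l)\subseteq U_l,\qquad N'_l\subseteq(q_l,q'_l)\subseteq N_l.$$
So $W(p_l,p'_l)\subseteq(q_l,q'_l)$ holds iff $l$ is even.

The four coordinates of $\LL(p_l,p'_l,q_l,q'_l):l<n\RR$ run monotonically through four disjoint convex parts of the ruler. So this sequence extends to an infinite indiscernible sequence. As $n$ is arbitrary, this contradicts \ref{a5}(a).
\end{proof}

For a formula $\theta(w,z)$ and a neighbourhood $N$, let $\delta_{\theta,N}(z)$ say that $\{w:\theta(w,z)\}$ is non-empty and included in $N$.

\begin{claim}\label{d9}
Let $\mathcal G$ be a family of long cuts in $A$, and let $\Gamma(z)$ be a consistent set of formulas over $A$. Assume:
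\begin{enumerate}
\item[$\boxplus$] If $g\in\mathcal G$, the formulas $\theta(w,z)$ and $\chi(z)$ are over $A$, and $\Gamma\cup\{\chi\}$ is consistent, then $\Gamma\cup\{\chi,\neg\delta_{\theta,N}\}$ is consistent for some neighbourhood $N$ of $g$.
\end{enumerate}
Then $\Gamma$ has a realization $c$ such that $A\cup c$ avoids every $g\in\mathcal G$.
\end{claim}

\begin{proof}
Let $C\subseteq A$ have cardinality $\le|T|$. Shrinking $N$ preserves the conclusion of $\boxplus$. So for each $g\in\mathcal G$ and each $\theta$ over $A$, a single neighbourhood $N(C,g,\theta)$ works for all $\chi$ over $C$ which are consistent with $\Gamma$. If for some $C$ the set
$$\Gamma\cup\{\neg\delta_{\theta,N(C,g,\theta)}:g\in\mathcal G,\ \theta\text{ over }A\}$$
is consistent, then any realization of it is as required.

Otherwise, for every $C$ there is a finite set $\Delta_C$ of formulas of the form $\delta_{\theta,N(C,g,\theta)}$ with $\Gamma\vdash\bigvee\Delta_C$. Then:

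\begin{enumerate}
\item[$(*)$] If $\chi$ is over $C$ and consistent with $\Gamma$, then for some $\delta\in\Delta_C$ both $\chi\wedge\delta$ and $\chi\wedge\neg\delta$ are consistent with $\Gamma$.
\end{enumerate}
[Why? The first holds for some $\delta\in\Delta_C$, since $\Gamma\vdash\bigvee\Delta_C$. The second holds for every $\delta\in\Delta_C$, by the choice of the neighbourhoods.]

\smallskip
Choose sets $C_\beta$ $(\beta<|T|^+)$ of cardinality $\le|T|$ such that $C_\beta$ contains the parameters of $\Delta_{C_\gamma}$ for all $\gamma<\beta$. For some $\beta_0<\beta_1<\cdots$, all the sets $\Delta_{C_{\beta_l}}$ have the same size $n$ and consist of instances of the same finitely many parameter-free formulas. By $(*)$ and induction on $m$, at least $2^m$ truth assignments to $\bigcup_{l<m}\Delta_{C_{\beta_l}}$ are consistent. This union has at most $nm$ members. For large $m$ this contradicts \ref{a5}(b).
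\end{proof}

\begin{conclusion}\label{d10}
Assume that $A\supseteq B$ avoids every member of a family $\mathcal G$ of long cuts.

\noindent $1)$ Some model $M\supseteq A$ avoids every member of $\mathcal G$.

\noindent $2)$ Let $g$ be a long cut in $A$ which is separated from every member of $\mathcal G$. Then there is $c$ filling $g$ such that $A\cup c$ avoids every member of $\mathcal G$.
\end{conclusion}

\begin{proof}
1) Avoidance is preserved by increasing unions. So, by the Tarski--Vaught test, it suffices to realize one consistent formula $\psi(z)$ over $A$. We check $\boxplus$ for $\Gamma=\{\psi\}$. If it fails for $h\in\mathcal G$, $\theta$ and $\chi$, then $\{w:\exists z(\psi\wedge\chi\wedge\theta)\}$ is a non-empty $A$-definable set included in all neighbourhoods of $h$. This contradicts avoidance.

2) Let $\Gamma(z)$ say that $z$ lies in every neighbourhood of $g$. Suppose that $\boxplus$ fails for $h\in\mathcal G$, $\theta$ and $\chi$. Put
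$$W(u,u')=\{w:\exists z\in(u,u')\ (\chi(z)\wedge\theta(w,z))\}.$$
For every neighbourhood $N$ of $h$ we have $\Gamma\cup\{\chi\}\vdash\delta_{\theta,N}$. So by compactness $W(U)\subseteq N$ for some neighbourhood $U$ of $g$. By \ref{d7}, some $W(U)$ is included in all neighbourhoods of $h$. This set is $A$-definable. It is non-empty, because $\Gamma\cup\{\chi\}$ is consistent and implies $\exists w\,\theta$. Again this contradicts avoidance. So \ref{d9} applies.
\end{proof}

\subsection*{\S4(C) Recovering the index order}

Let $\chi_*=2^{\kappa^+}$ and $\lambda_*=\beth_{(2^{\chi_*})^+}$.

\begin{definition}\label{d11}
1) A blueprint $\Phi$ for linear orders is \emph{adequate} if $|\tau_\Phi|\le\chi_*$, the vocabulary $\tau_\Phi$ contains $\tau_T$, constants for $B$, and symbols $e_i$ $(i<\kappa)$ and $e'_j$ $(j<\kappa^+)$, and for every $I$:
\begin{enumerate}[(a)]
\item $\GEM(I,\Phi)$ is a model of $\mathrm{Th}(\gC,b)_{b\in B}$;
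\item for $t\in I$, the \emph{marker} $g_t=(\LL e_i(a_t)\RR_i,\LL e'_j(a_t)\RR_j)$ is a gap of $\GEM_T(I,\Phi)$;
\item $g_s<g_t$ whenever $s<t$.
\end{enumerate}

\noindent 2) $\Phi'$ \emph{extends} $\Phi$ if $\tau_\Phi\subseteq\tau_{\Phi'}$ and the two blueprints prescribe the same quantifier-free $\tau_\Phi$-types. Then $\GEM_T(I,\Phi)\prec\GEM_T(I,\Phi')$.

\noindent 3) A \emph{$\Phi$-scheme} is a pair $\bfg=(\LL\rho_i:i<\kappa\RR,\LL\rho'_j:j<\kappa^+\RR)$ of sequences of $\tau_\Phi$-terms in the same finitely many variables, whose value $\bfg(X)$ is a long cut for some (equivalently, every) set of indices $X$ of the right size. It is \emph{standard} if $\bfg(X)$ is equivalent to $g_t$ for some $t\in X$. This too does not depend on $X$.
\end{definition}

\begin{claim}\label{d12}
There is an adequate $\Phi$ such that, for every non-standard $\Phi$-scheme $\bfg$, every $I$ and every $X\subseteq I$ of the right size, $\bfg(X)$ is filled in $\GEM(I,\Phi)$.
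\end{claim}

\begin{proof}
We use \ref{a3} in the following way. Let $M^+$ be an expansion of a model of $T$, with a vocabulary of cardinality $\le\chi_*$ which includes Skolem functions for all $\tau_T$-formulas. Let $\LL a_t:t<\lambda_*\RR$ be a sequence in $M^+$. Then \ref{a3} gives a blueprint in which every increasing tuple from the skeleton has the quantifier-free type of some increasing tuple of the $a_t$.

Clauses (a)--(c) of \ref{d11}(1) pass from $M^+$ to this blueprint. For example, ``$\sigma(X)$ lies outside some neighbourhood of $g_t$'' is a property of the quantifier-free type of the finite tuple indexed by $X\cup\{t\}$.

\begin{enumerate}
\item[$(*)_1$] There is an adequate blueprint.
\end{enumerate}
[Why? Take a ruler consisting of $\lambda_*$ consecutive blocks, each ordered like $\kappa$ followed by the reverse of $\kappa^+$. The $t$-th block is a long cut $g_t$. Let $A$ be the union of $B$ and this ruler.

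We check that $A$ avoids $g_t=(\LL u_i\RR_i,\LL u'_j\RR_j)$. Let $Y$ be an $A$-definable set included in all neighbourhoods of $g_t$. Choose $i,j$ so that no parameter of $Y$ lies in the part of the ruler from $u_i$ to $u'_j$. Since $Y\subseteq(u_i,u'_j)$, indiscernibility gives $Y\subseteq(u_i,u_{i+1})$ and $Y\subseteq(u_{i+2},u'_j)$. So $Y=\emptyset$ by \ref{d1}(b).

By \ref{d10}(1), some model containing $A$ has every $g_t$ as a gap. Let $a_t$ be the first member of the $t$-th block. Add constants for $B$, functions $e_i,e'_j$ sending $a_t$ to the members of its block, and Skolem functions. Apply \ref{a3}.]

\begin{enumerate}
\item[$(*)_2$] Every adequate $\Phi$ has an adequate extension $\Phi'$ such that, for each non-standard $\Phi$-scheme $\bfg$, every $\bfg(X)$ is filled in $\GEM(I,\Phi')$.
\end{enumerate}
[Why? Let $M=\GEM_T(\lambda_*,\Phi)$. Suppose that $\bfg$ is non-standard and that $\bfg(X)$ is a gap of $M$. We claim that it is separated from every marker. If not, it is equivalent to some $g_t$, and $t\notin X$. Equivalence depends only on the order type of $(X,t)$. So in $\GEM(\bbQ,\Phi)$ one value of $\bfg$ would be equivalent to two distinct markers, contradicting \ref{d11}(1)(c).

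Using \ref{d10}(2) transfinitely, fill all these gaps $\bfg(X)$ while still avoiding every marker. Then use \ref{d10}(1) to get a model $M'\succ M$ in which the markers are gaps.

Expand $M'$ as follows. Interpret $\tau_\Phi$ so that $\GEM(\lambda_*,\Phi)$ is a substructure. For each non-standard $\bfg$, add a function which sends the skeleton tuple indexed by $X$ to an element filling $\bfg(X)$. There are at most $\chi_*^{\kappa^+}=\chi_*$ schemes. Finally add Skolem functions, and apply \ref{a3} to the skeleton of $M$.]

\smallskip
Iterate $(*)_2$ for $\kappa^{++}$ steps, taking unions at limits. The union of a chain of at most $\chi_*$ adequate blueprints is adequate, and $\kappa^{++}\le\chi_*$. Let $\Phi$ be the final union. A $\Phi$-scheme involves at most $\kappa^+$ terms, so it appears at some stage. If it is non-standard, its values are filled at the next stage.
\end{proof}

\begin{theorem}\label{d13}
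Let $\Phi$ be as in \ref{d12}. Let $I=\sum_{\alpha<\lambda}I_\alpha$, where $\cf(\lambda)>\kappa^+$ and each $I_\alpha$ is non-empty, has cardinality $<\kappa$, and has no first element. Then
$$\Gap(\GEM_T(I,\Phi),B)\cong I.$$
\end{theorem}

\begin{proof}
The map $t\mapsto g_t$ is an order embedding. To see that it is onto, let $g=(\LL u_i\RR_i,\LL u'_j\RR_j)$ be a gap. It suffices to show that $g$ is equivalent to the value of a scheme. That value is then a gap, so the scheme is standard by \ref{d12}.

Write $u_i=\sigma_i(X_i)$ and $u'_j=\sigma'_j(X'_j)$ with $X_i,X'_j\subseteq I$ finite. The terms are allowed to vary with $i$ and $j$. Passing to cofinal subsequences, we may assume that $|X_i|$ and $|X'_j|$ are constant. We may also assume that each coordinate of $\LL X_i\RR_i$, and each coordinate of $\LL X'_j\RR_j$, is either constant or moves through strictly increasing blocks $I_\alpha$. Here we use that the blocks have cardinality $<\kappa$.

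The block indices of a moving coordinate converge to an ordinal $\delta<\lambda$, which we call its \emph{limit}. It has cofinality $\kappa$ for a coordinate of $\LL X_i\RR_i$, and cofinality $\kappa^+$ for a coordinate of $\LL X'_j\RR_j$. So the two sequences have no limit in common. Thinning out again, we get the following for each limit $\delta$.

\begin{enumerate}
\item[$(*)_1$] There is $\gamma<\delta$ such that:
\begin{enumerate}[(a)]
\item all the coordinates with limit $\delta$ lie in $\sum_{\gamma<\alpha<\delta}I_\alpha$;
\item no other coordinate meets this interval, and no moving coordinate meets $I_\delta$;
\item among the coordinates with limit $\delta$, those of an earlier set all lie below those of a later set.
\end{enumerate}
\end{enumerate}

Form $X^*$ from $X_0$ by keeping the constant coordinates and moving those with limit $\delta$ into $I_\delta$, in the same order, below any constant coordinates of either sequence which lie there. This is possible since $I_\delta$ has no first element. Form $X^{**}$ from $X'_0$ in the same way. By $(*)_1$:

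\begin{enumerate}
\item[$(*)_2$] For $i<i'$, the pair $(X_i,X^*)$ has the same order type as $(X_i,X_{i'})$. For all $i,j$, the pair $(X^*,X'_j)$ has the same order type as $(X_i,X'_j)$. The corresponding statements hold for $X^{**}$.
\end{enumerate}

Let $v_i=\sigma_i(X^*)$. By $(*)_2$ we have $u_i\ll v_{i'}$ for $i<i'$, and $v_i\ll u'_j$ for all $i,j$. As $g$ is a gap, each $v_i$ is $\ll$ some $u_{i'}$. So there is a subsequence of $\LL v_i\RR_i$ of length $\kappa$ with two of the $u_i$ between any two of its members. Its increasing pairs are long, and it and $\LL u_i\RR_i$ are cofinal in each other.

Treat $v'_j=\sigma'_j(X^{**})$ in the same way. The two subsequences form a long cut equivalent to $g$, and this cut is the value of a scheme at $X^*\cup X^{**}$.
\end{proof}

\begin{conclusion}\label{d14}
Theorem \ref{main}$(3)$ holds.
\end{conclusion}

\begin{proof}
Let $\kappa=(2^{|\bbP|}+|T|)^+$ and $\lambda=\lambda^{\kappa^+}$. Then $\lambda\ge\chi_*$, $\cf(\lambda)>\kappa^+$ and $\lambda^{|T|}=\lambda$. Take $\Phi$ from \ref{d12} and the orders $I^\eps$ from \ref{b7}. Let $M_\eps$ be the reduct of $\GEM(I^\eps,\Phi)$ to the original vocabulary of $T$, without the constants of \ref{d1}. These are models of $T$ of cardinality $\lambda$, and $\bbP$ forces them all to be isomorphic.

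A model $M$ of cardinality $\lambda$ has at most $\lambda^{|T|}=\lambda$ tuples $B'$ of the same type as $B$. If $M\cong M_\eps$, then by \ref{d13} the order $I^\eps$ is isomorphic to $\Gap(M,B')$ for one of them. Since the $I^\eps$ are pairwise non-isomorphic, $M\cong M_\eps$ holds for at most $\lambda$ values of $\eps$. So the $M_\eps$ represent $2^\lambda$ isomorphism types.
\end{proof}

\begin{problem}
1) Let $T$ be dependent and unstable, and let $T_1\supseteq T$. Does $\PC(T_1,T)$ have twins for random forcing? The blueprint of \ref{d12} is built from $T$, and does not accommodate a prescribed expansion.

\noindent 2) Which stable theories have $\bbP$-twins for every non-trivial $\bbP$?
\end{problem}

\end{document}
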